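\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{question}[dummy]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
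\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tors}{\mathrm{Tors}}

\begin{document}

\title[The $K_0$ of $p$-adic special linear groups]{The $K_0$ of $p$-adic special linear groups, monomial actions, and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, with integer coefficients, the Grothendieck group of finitely generated projective smooth representations of $\SL_n(F)$, for every $n$ and every non-archimedean local field $F$. It is a direct sum of equivariant K-groups of algebraic tori, for which we give generators and relations. We then determine which torsion can occur. If the residue field of $F$ has $q$ elements and characteristic $p$, a finite abelian group embeds in this Grothendieck group for some $n$ if and only if its exponent divides $(q-1)p^k$ for some $k$. The subgroups we construct survive in the K-theory of the reduced $C^*$-algebra. In particular, every finite abelian group occurs in both the algebraic and the topological K-theory of a split almost simple $p$-adic group.
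\end{abstract}

\maketitle

\section{Introduction}

The representation ring of a finite group is a free abelian group, and its elements are determined by their characters. For a reductive $p$-adic group $G$ the corresponding object is the Grothendieck group $K(G)$ of finitely generated projective smooth complex representations, that is, the $K_0$ of the Hecke algebra of $G$. The role of the character is played by the Hattori--Stallings rank. Dat \cite{Dat00} used it to describe $K(G)\otimes\bC$, and showed that $K(G)$ is generated rationally by representations induced from compact open subgroups. Bartels and L\"uck \cite{BL23a} proved that $K(G)$ is, integrally, the colimit of the representation rings of these subgroups.

The colimit formula does not by itself tell us what $K(G)$ is as an abelian group. For $\SL_n(F)$ it presents $K(G)$ as the cokernel of a map between representation rings of parahoric subgroups \cite[Section 6]{BL23b}, and these rings are not known. In particular it leaves open what the torsion of $K(G)$ is, or in other words how much is lost by passing to characters. The same question arises for the reduced $C^*$-algebra $C^*_r(G)$. For connected linear real reductive groups its K-theory is free \cite{CHST}. So are the K-groups of the affine Hecke algebras of classical type computed by Solleveld \cite{Sol18}, with methods designed to detect torsion.

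We solve two problems for the special linear groups:
\begin{itemize}
\item We compute $K(\SL_n(F))$ as an abelian group, in terms of the action of the characters of $F^\times$ on cuspidal representations of general linear groups (Theorem \ref{mainA} below).
\item We determine exactly which finite abelian groups embed in $K(\SL_n(F))$ for some $n$ (Theorem \ref{mainB} below). As $F$ varies all of them do, and they also embed in $K_0(C^*_r(\SL_n(F)))$.
\end{itemize}

\subsection{The Grothendieck group and monomial actions}
Let $F$ be a non-archimedean local field of any characteristic, whose residue field has $q$ elements and characteristic $p$. Let $\Xi$ be the group of smooth characters of $F^\times$.

Zelevinsky's classification parametrizes the irreducible representations of $\GL_n(F)$ by multisegments. Twisting the segments independently by unramified characters sweeps out an algebraic variety $X$, which we call a \emph{component}. It is a product of symmetric powers of $\bC^\times$, and hence a vector bundle over a torus $T_X=(\bC^\times)^J$. The group $\Xi$ permutes the components. The stabilizer of $X$ has the form $\Xi_X=\bC^\times\times R_X$ with $R_X$ finite, and it acts on $T_X$ by permuting and rescaling the coordinates.

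\begin{customthm}{A}[Theorems \ref{main1} and \ref{presentation}]
\label{mainA}
There is an isomorphism
$$
K(\SL_n(F))\;\cong\;\bigoplus_{X} K^{\Xi_X}(T_X),
$$
where $X$ runs over the components up to the action of $\Xi$. The equivariant K-group $K^{\Xi_X}(T_X)$ is the quotient of the representation ring of $\Xi_X$ by the ideal generated by the elements
$$
\Ind_{\bC^\times\times S}^{\Xi_X}(\chi_{S,B}-1).
$$
Here $S$ is a subgroup of $R_X$, $B\subset J$ is an $S$-orbit, and $\chi_{S,B}$ is the character by which $\bC^\times\times S$ rescales the product of the coordinates in $B$.
\end{customthm}

\begin{remark}
The blocks of $\SL_n(F)$ have been described by Hecke algebras in \cite{GR05} and \cite{ABPS17}. Summands of the reduced $C^*$-algebra, and their K-theory, are studied in \cite{JP} and \cite{CC26}. We do not use these descriptions, nor the colimit formula. The variety structure on the smooth dual of $\GL_n(F)$ is considered in \cite{BP02}. The filtration by partitions which we use is close to those of Schneider--Zink \cite{SZ99} and Koenig--Xi \cite{KX12}.
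\end{remark}

The proof has two halves. We view a representation of $\SL_n(F)$ as a $\Xi$-equivariant representation of $\GL_n(F)$, and filter each block of $\GL_n(F)$ by degenerate Gelfand--Graev representations. The layers agree with the components up to nilpotents and finite bijections, and this bounds $K(\SL_n(F))$ from above. The same projective objects show that $K(\SL_n(F))$ surjects onto the right hand side of Theorem \ref{mainA}. Comparing ranks and orders of torsion subgroups gives the isomorphism. The presentation of the summands is obtained in Section \ref{calculation} from the toric stratification of $\bC^J$.

\subsection{The Grothendieck group and torsion}
Theorem \ref{mainA} makes the torsion accessible, and we obtain a sharp answer.

\begin{customthm}{B}[Theorem \ref{main2}]
\label{mainB}
Let $A$ be a finite abelian group of exponent $m$.
\begin{enumerate}
\item $A$ embeds in $K(\SL_n(F))$ for some $n$ if and only if $m$ divides $(q-1)p^k$ for some $k$.
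\item In that case one can take $n=m^2+m$, and choose the embedding so that the composition
$$
A\to K(\SL_n(F))\to K_0\big(C^*_r(\SL_n(F))\big)
$$
is injective.
\item If $n$ is prime to $p(q-1)$, then $K(\SL_n(F))$ is free.
\end{enumerate}
\end{customthm}

Any given $m$ satisfies the condition in $(1)$ after replacing $F$ by an unramified extension. By restriction of scalars, every finite abelian group therefore occurs for an almost simple group over every $F$. Since the Hattori--Stallings rank takes values in a vector space, Theorem \ref{mainB} also shows that it does not determine the stable isomorphism class of a finitely generated projective representation.

\begin{remark}
Torsion in the $K_0$ of group algebras of crystallographic groups was found by Kropholler--Moselle \cite{KM91} and Lorenz \cite{Lor97}. The idea of detecting it by line bundles is Lorenz's, and Example \ref{principal} realizes his mechanism in a $p$-adic group. On the $p$-adic side, the closest work we know is that of Aubert--Plymen \cite{AP26}, who exhibit a Klein bottle of tempered representations; see also \cite{Dau26}. A Klein bottle has $2$-torsion in its K-theory, and the case $m=2$ of Example \ref{cyclic} is of this kind. The contribution of Theorem \ref{mainB} is torsion of arbitrary order, together with the exact restriction on that order.
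\end{remark}

Our upper bound is proved only for the algebraic K-group.

\begin{question}
Does the order of every torsion element of $K_*(C^*_r(\SL_n(F)))$ divide $(q-1)p^k$ for some $k$?
\end{question}

\section{Preliminaries}
\label{preliminaries}
We write $\tG=\GL_n(F)$ and $G=\SL_n(F)$. We denote by $\fo$ the ring of integers of $F$, and fix a uniformizer $\varpi$. Representations are smooth and complex. Parabolic induction and Jacquet functors are normalized.

\subsection{Representations of the general linear group}
The \emph{inertial class} of an irreducible cuspidal representation of $\GL_d(F)$ is the set of its unramified twists. We will use the following results, for $\tG$ and for its Levi subgroups $M$.
\begin{enumerate}
\item[(R1)] The category $\Rep(\tG)$ is the product of its Bernstein blocks. A block $\fs$ is indexed by a multiset of inertial classes, and its centre $\cZ_\fs$ is the ring of regular functions on the corresponding variety of cuspidal supports. The block has finite cohomological dimension, and the endomorphism ring of a finitely generated object is a finite $\cZ_\fs$-module \cite{Ber84, Ber92}.
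\item[(R2)] Induction from a parabolic subgroup is left adjoint to the Jacquet functor of the opposite parabolic subgroup. It preserves finitely generated projective objects \cite{Ber92}.
\item[(R3)] Let $\cW_M$ be the Gelfand--Graev representation of $M$, compactly induced from a non-degenerate character of a maximal unipotent subgroup. Its summand $\cW_{M,\ft}$ in a block $\ft$ is finitely generated and projective, and its endomorphism ring is $\cZ_\ft$. For $\tau$ irreducible, $\Hom_M(\cW_M,\tau)$ has dimension one if $\tau$ is generic, and is zero otherwise \cite{BH03, CS19}.
\item[(R4)] The irreducible cuspidal representations of $\GL_d(F)$ correspond bijectively to the irreducible $d$-dimensional representations of the Weil group of $F$, compatibly with twisting by characters \cite{LRS93, HT01, Hen00}.
\end{enumerate}

\subsubsection{Multisegments}
A \emph{segment} is a sequence $\Delta=(\rho,\rho|\cdot|,\ldots,\rho|\cdot|^{k-1})$ with $\rho$ irreducible and cuspidal, and a \emph{multisegment} is a formal sum $\fm=\Delta_1+\ldots+\Delta_s$. Zelevinsky \cite[Theorem 6.1]{Zel80} constructs a bijection $\fm\mapsto Z(\fm)$ from multisegments of total degree $n$ to irreducible representations of $\tG$. It commutes with twisting, and $Z(\fm)$ is a subquotient of
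$$
I(\fm)=Z(\Delta_1)\times\ldots\times Z(\Delta_s)
$$
for any ordering of the segments.

The $k$-th \emph{derivative} of a representation of $\tG$ is obtained from its Jacquet module for $\GL_{n-k}\times\GL_k$ by taking Whittaker coinvariants in the second factor. Let $\fm^-$ be obtained from $\fm$ by deleting the last term of each segment.
\begin{enumerate}
\item[(R5)] The highest non-zero derivative of $Z(\fm)$ is $Z(\fm^-)$, and that of $I(\fm)$ is $I(\fm^-)$. See \cite[Theorem 8.1]{Zel80} and the product rule in \cite[Section 4]{BZ77}.
\end{enumerate}

\subsubsection{Components}
\label{components}
\begin{definition}
The \emph{component} of $\fm=\Delta_1+\ldots+\Delta_s$ is the set $X$ of all multisegments $\Delta_1\nu_1+\ldots+\Delta_s\nu_s$, where the $\nu_i$ are unramified characters.
\end{definition}

We identify an unramified character with its value at $\varpi$. Thus $X$ is the quotient of $\tX=(\bC^\times)^s$ by a finite group, and
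$$
X=\prod_{j\in J}\mathrm{Sym}^{m_j}(Y_j),
$$
where the $Y_j$ are distinct orbits of segments under unramified twists. Each $Y_j$ has a coordinate $y_j:Y_j\cong\bC^\times$ such that $y_j(\Delta z)=z^{t_j}y_j(\Delta)$ for some $t_j>0$. A block contains finitely many components. The cuspidal support map from $\tX$ to $\mathrm{Spec}(\cZ_\fs)$ is a closed embedding into a torus followed by a finite quotient. Hence $\cO(X)$ is a finite $\cZ_\fs$-module.

We write $\Xi=\bC^\times\times\Xi^0$, where $\bC^\times$ is the group of unramified characters and $\Xi^0$ is the discrete group of characters trivial on $\varpi$. So $\Xi^0$ is the dual of $\fo^\times$.

\begin{definition}
\label{monomial}
Let $R$ be a finite abelian group and $J$ a non-empty finite set. An algebraic linear action of $H=\bC^\times\times R$ on $\bC^J$ is \emph{monomial} if it permutes the coordinate axes, and $\bC^\times$ acts on each axis with positive weight. We use the same word for the induced action on $(\bC^\times)^J$.
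\end{definition}

\begin{lemma}
\label{torus}
The stabilizer $\Xi_\fs$ of a block has the form $\bC^\times\times R$, where $R\subset\Xi^0$ is finite and killed by $n$. The same holds for the stabilizer $\Xi_X=\bC^\times\times R_X$ of a component. Further, $X$ is a $\Xi_X$-equivariant vector bundle over a torus $T_X=(\bC^\times)^J$ with a monomial action.
\end{lemma}
\begin{proof}
If $\rho$ is cuspidal with parameter $\phi$, every character $\eta$ with $\rho\eta\cong\rho$ occurs in $\phi\otimes\phi^\vee$ by (R4). There are finitely many such $\eta$. As $\Xi_\fs$ permutes finitely many inertial classes, $R$ is finite. The restriction of the central character to $\fo^\times$ is constant on a block, and twisting by $\eta$ multiplies it by $\eta^n$. So $n$ kills $R$. If $X$ lies in $\fs$, then $\bC^\times\subset\Xi_X\subset\Xi_\fs$.

An element of $\Xi_X$ maps $Y_j$ to some $Y_{j'}$ and commutes with unramified twists, so in the coordinates $y_j,y_{j'}$ it is multiplication by a scalar. Therefore it permutes, up to scalars, the elementary symmetric functions on the factors $\mathrm{Sym}^{m_j}(Y_j)\cong\bC^{m_j-1}\times\bC^\times$. The top elementary symmetric functions define the projection $X\to T_X$.
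\end{proof}

\subsection{Passing to the special linear group}
Let $\Xi'$ be a subgroup of $\Xi$ containing $\bC^\times$. A \emph{$\Xi'$-equivariant representation} is a representation $V$ of $\tG$ together with a linear action of $\Xi'$, algebraic on $\bC^\times$, such that each $\eta$ acts by an isomorphism $V\otimes(\eta\circ\det)\to V$. Note that $G$ commutes with $\Xi'$. We denote by $\cC_\fs$ the category of $\Xi_\fs$-equivariant representations in the block $\fs$.

\begin{proposition}
\label{descent}
Let $\fs$ run over representatives of the $\Xi$-orbits of blocks. The functors $V\mapsto V^{\Xi_\fs}$ induce an equivalence
$$
\prod_{\fs}\cC_\fs\simeq\Rep(G).
$$
Moreover, if $Q,V\in\cC_\fs$ and $Q$ is finitely generated and projective, restriction gives an isomorphism
\begin{equation}
\label{hom}
\Hom_{\tG}(Q,V)\cong\Hom_G(Q^{\Xi_\fs},V).
\end{equation}
\end{proposition}
\begin{proof}
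An algebraic action of $\bC^\times$ is a $\bZ$-grading, and the group algebra of $\Xi^0$ is $C^\infty(\fo^\times)$. So a $\Xi$-equivariant representation is a representation of $\tG$ with a compatible non-degenerate action of the function algebra $C_c^\infty(F^\times)$, that is, a $\tG$-equivariant sheaf on $F^\times=\tG/G$. Taking the stalk at $1$ is an equivalence from such sheaves to $\Rep(G)$ \cite[1.14 and 2.23]{BZ76}, and this stalk is the space of $\Xi$-coinvariants. The group $\Xi$ permutes the Bernstein summands $V_\fs$ of $V$, so $V$ is the direct sum of the objects induced from the $V_\fs\in\cC_\fs$. Its $\Xi$-coinvariants are the sum of the $\Xi_\fs$-coinvariants of the $V_\fs$. These agree with the invariants because $\Xi_\fs$ is diagonalizable.

For a character $\chi$ of $\Xi_\fs$, the $\chi$-eigenspace $V_\chi$ is the representation of $G$ attached to $V\otimes\chi^{-1}\in\cC_\fs$. By the equivalence, $\Hom_G(Q^{\Xi_\fs},V_\chi)$ is the $\chi$-eigenspace of $\Hom_{\tG}(Q,V)$. Summing over $\chi$ gives (\ref{hom}), by finite generation.
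\end{proof}

Finitely generated projective objects are the compact projective objects, so they are preserved by equivalences. Writing $K(\cC_\fs)$ for their Grothendieck group in $\cC_\fs$, we obtain
\begin{equation}
\label{sum}
K(G)=\bigoplus_\fs K(\cC_\fs).
\end{equation}

\subsection{Equivariant K-theory}
Let $H$ be a complex diagonalizable group. We denote its character group by $\widehat H$, so that its representation ring is $\bZ[\widehat H]$. If $H$ acts algebraically on a noetherian algebra or on a variety, $G^H(-)$ is the Grothendieck group of finitely generated equivariant modules, or of equivariant coherent sheaves. We use three standard properties \cite{Tho87}.
\begin{enumerate}
\item If $Z\subset Y$ is closed and $H$-stable, then $G^H(Z)\to G^H(Y)\to G^H(Y-Z)\to0$ is exact.
\item Pull-back to an equivariant vector bundle is an isomorphism on $G^H$.
\item For a smooth variety $Y$, $G^H(Y)$ is the Grothendieck group $K^H(Y)$ of equivariant vector bundles.
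\end{enumerate}
In particular $G^{\Xi_X}(X)\cong K^{\Xi_X}(T_X)$ for every component $X$.

\section{The Grothendieck group of the special linear group}
In this section we prove the isomorphism of Theorem \ref{mainA}. We start by attaching a projective representation to each component.

For a multisegment $\fm$, let $\lambda_i$ be the total degree of the $i$-th terms of its segments, counted from the end. Then $\lambda=(\lambda_1\geq\ldots\geq\lambda_k)$ is a partition of $n$. The inertial classes of these terms define a block $\ft$ of
$$
M_\lambda=\GL_{\lambda_k}(F)\times\ldots\times\GL_{\lambda_1}(F).
$$
Both depend only on the component $X$ of $\fm$, and we write $\lambda(X)$ and $\ft(X)$. Conversely they determine $X$, since they record the number of segments of length at least $i$ in each inertial class. We order partitions lexicographically.

Let $\Gamma_X$ be the representation of $\tG$ induced from $\cW_{M_{\lambda(X)},\ft(X)}$ along the lower triangular parabolic subgroup. It is finitely generated and projective by (R2) and (R3). Multiplication of functions by $\eta\circ\det$ makes the representation induced from $\cW_{M_\lambda}$ into a $\Xi$-equivariant representation, and $\eta$ maps its summand $\Gamma_X$ to $\Gamma_{X\eta}$.

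\begin{lemma}
\label{triangular}
Let $\fm$ be a point of a component $X'$, and let $V$ be either $Z(\fm)$ or $I(\fm)$. Then $\Hom_{\tG}(\Gamma_X,V)$ has dimension one if $X'=X$. It vanishes if $X'\neq X$ and $\lambda(X')\leq\lambda(X)$.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda(X)$. By (R2) and (R3), the dimension is the number of generic constituents in the block $\ft(X)$ of the Jacquet module of $V$ for $M_\lambda$. The number of generic constituents in all blocks is the dimension of the space obtained from $V$ by taking derivatives of orders $\lambda_1,\lambda_2,\ldots$ in turn. By (R5) this is zero if $\lambda>\lambda(X')$, and one if $\lambda=\lambda(X')$. In the second case the $i$-th derivative in the sequence removes from the cuspidal support exactly the $i$-th terms from the end of the segments of $\fm$. So the unique generic constituent lies in $\ft(X')$, which equals $\ft(X)$ only if $X'=X$.
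\end{proof}

We now fix a block $\fs$ and set $H=\Xi_\fs$. By Lemma \ref{triangular}, the sum $P$ of the $\Gamma_X$ over the components in $\fs$ maps non-trivially to every irreducible representation of the block. So it is a finitely generated projective generator, and it is $H$-equivariant. Let
$$
\Lambda=\End_{\tG}(P).
$$
The functor $\Hom_{\tG}(P,-)$ identifies $\cC_\fs$ with the category of $H$-equivariant right $\Lambda$-modules. By (R1), $\Lambda$ is finite over $\cZ_\fs$ and has finite global dimension. As $H$ is diagonalizable, an equivariant module is projective as soon as its underlying module is. Hence
$$
K(\cC_\fs)=G^H(\Lambda).
$$

Let $\cX_1,\ldots,\cX_r$ be the $H$-orbits of components in $\fs$, each viewed as a disjoint union of varieties, and numbered so that $\lambda$ is non-increasing. Let $e_i\in\Lambda$ be the projection onto the sum of the $\Gamma_X$ with $X\subset\cX_i$. These are $H$-invariant idempotents with sum $1$. We set
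$$
\Lambda_i=\Lambda/\Lambda(e_1+\ldots+e_{i-1})\Lambda,\qquad E_i=e_i\Lambda_ie_i .
$$
The simple $\Lambda$-modules are the $L_\fm=\Hom_{\tG}(P,Z(\fm))$. If $\fm\in\cX_j$, Lemma \ref{triangular} gives $L_\fm e_i=0$ for $i<j$ and $\dim L_\fm e_j=1$. Therefore the simple $\Lambda_i$-modules are the $L_\fm$ with $\fm\in\cX_j$ and $j\geq i$. The simple $E_i$-modules are then the one-dimensional modules $L_\fm e_i$ with $\fm\in\cX_i$, and these are pairwise non-isomorphic. For $a\in E_i$, let $\varphi(a)(\fm)$ be the scalar by which $a$ acts on $L_\fm e_i$.

\begin{lemma}
\label{layer}
The map $\varphi$ is an equivariant homomorphism $E_i\to\cO(\cX_i)$, which makes $\cO(\cX_i)$ a finite $E_i$-module. Restriction of scalars
$$
G^H(\cX_i)\to G^H(E_i)
$$
is surjective.
\end{lemma}
\begin{proof}
We first check that $\varphi(a)$ is regular on each component $X\subset\cX_i$. Let
$$
\widetilde I=Z(\Delta_1)\nu_1\times\ldots\times Z(\Delta_s)\nu_s,
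$$
where $\nu_1,\ldots,\nu_s$ are the universal unramified characters over $\tX$. This is an admissible family of representations over $\cO(\tX)$, with fibres $I(\fm)$. Since $P$ is finitely generated and projective, $N=\Hom_{\tG}(P,\widetilde I)$ is a finite $\cO(\tX)$-module with fibres $\Hom_{\tG}(P,I(\fm))$. By Lemma \ref{triangular}, $Ne_j=0$ for $j<i$, and all fibres of $Ne_i$ have dimension one. So $Ne_i$ is a line bundle on $\tX$, and $a$ acts on it by a regular function. The fibre over $\fm$ has $L_\fm e_i$ as a subquotient, hence is isomorphic to it. The function is therefore the pull-back of $\varphi(a)$. As $X$ is a finite quotient of $\tX$, $\varphi(a)$ is regular.

Equivariance follows from the definition of $\varphi$. Finiteness holds because $\cO(\cX_i)$ is already finite over $\cZ_\fs$.

The kernel of $\varphi$ is the Jacobson radical of $E_i$. It is nilpotent, since $E_i$ is finite over a finitely generated commutative algebra. Let $Y$ be the spectrum of the image of $\varphi$. Filtering modules by powers of the radical gives $G^H(E_i)=G^H(Y)$. By our description of the simple modules, the finite morphism $f:\cX_i\to Y$ is bijective on closed points. As we are in characteristic zero, $f$ is an isomorphism over a dense $H$-stable open subset. For an equivariant coherent sheaf $\mathcal F$ on $Y$, the kernel and cokernel of $\mathcal F\to f_*f^*\mathcal F$ are then supported on a smaller $H$-stable closed subset $Y'$. They are filtered by sheaves on $Y'$ with its reduced structure, and the reduced preimage of $Y'$ again maps to $Y'$ by a finite bijection. By noetherian induction $f_*$ is surjective on $G^H$.
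\end{proof}

Consider the equivariant $(\cO(\cX_i),\Lambda)$-bimodule
$$
D_i=\cO(\cX_i)\otimes_{E_i}e_i\Lambda_i .
$$
It is finite over $\cO(\cX_i)$, because $\Lambda$ is finite over $\cZ_\fs$. So we can define
$$
\beta_i:K(\cC_\fs)\to G^H(\cX_i),\qquad [Q]\mapsto[\Hom_\Lambda(Q,D_i)],
$$
where $Q$ is a finitely generated projective equivariant module. For any component $X\subset\cX_i$, the target is $G^{\Xi_X}(X)\cong K^{\Xi_X}(T_X)$.

\begin{theorem}
\label{main1}
The map $\beta=(\beta_1,\ldots,\beta_r)$ is an isomorphism. Consequently
$$
K(\SL_n(F))\cong\bigoplus_X K^{\Xi_X}(T_X),
$$
where $X$ runs over representatives of the $\Xi$-orbits of components.
\end{theorem}
\begin{proof}
Let $K=K(\cC_\fs)$, $B_i=G^H(\cX_i)$ and $B=\bigoplus B_i$. We use Theorem \ref{presentation}, whose proof in the next section is independent of the present one. It shows that $B_i$ is a finitely generated abelian group, spanned by the characters of $\Xi_X$. These extend to $H$, so $B_i$ is spanned by the classes $\cO(\cX_i)\otimes\chi$ with $\chi\in\widehat H$.

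We have $D_ie_j=0$ for $j<i$, and $D_je_j=\cO(\cX_j)$. Therefore the projective module $e_j\Lambda\otimes\chi^{-1}$ is sent to zero by $\beta_i$ for $i>j$, and to $\cO(\cX_j)\otimes\chi$ by $\beta_j$. By induction on $j$, the image of $\beta$ contains $B_1\oplus\ldots\oplus B_j$. So $\beta$ is surjective.

The functor $M\mapsto Me_i$ identifies equivariant $E_i$-modules with the Serre quotient of equivariant $\Lambda_i$-modules by equivariant $\Lambda_{i+1}$-modules. We get exact sequences
$$
G^H(\Lambda_{i+1})\to G^H(\Lambda_i)\to G^H(E_i)\to0,
$$
with $\Lambda_1=\Lambda$ and $\Lambda_{r+1}=0$. By Lemma \ref{layer}, $K$ has a filtration whose $i$-th graded piece $K_i$ is a quotient of $B_i$. In particular $K$ is finitely generated, of rank at most that of $B$. Since $\beta$ is surjective the ranks are equal. Hence $\beta$ and all the surjections $B_i\to K_i$ have finite kernel. It follows that
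$$
|\ker\beta|\cdot|\Tors\, B|=|\Tors\, K|\leq\prod_i|\Tors\, K_i|\leq|\Tors\, B|,
$$
and so $\beta$ is injective. The last claim follows from (\ref{sum}).
\end{proof}

\section{An equivariant K-theory calculation}
\label{calculation}
In this section $H=\bC^\times\times R$ acts monomially on $T=(\bC^\times)^J$, with coordinates $x_j$. For a subgroup $S\subset R$ we put $H_S=\bC^\times\times S$. If $B\subset J$ is $S$-stable, the monomial $x_B=\prod_{j\in B}x_j$ satisfies
$$
x_B(ht)=\chi_{S,B}(h)\,x_B(t),\qquad h\in H_S,
$$
for a character $\chi_{S,B}$ of $H_S$. We denote by $N\subset\widehat H$ the subgroup generated by the $\chi_{R,B}$.

\begin{theorem}
\label{presentation}
We have $K^H(T)=\bZ[\widehat H]/\mathfrak b$, where $\mathfrak b$ is the ideal generated by the elements $\Ind_{H_S}^H(\chi_{S,B}-1)$, for all subgroups $S\subset R$ and all $S$-orbits $B\subset J$. This is a finitely generated abelian group, and its torsion subgroup is killed by $|R|$.
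\end{theorem}

We prove the presentation first, and deduce from it the bound on torsion.

\subsection{The presentation}
Every character of $H_S$ extends to $H$, and $\chi_{S,B}$ is multiplicative in disjoint unions. So $\mathfrak b$ contains
\begin{equation}
\label{relations}
\Ind_{H_S}^H\big(\alpha\,(\chi_{S,B}^{\pm1}-1)\big)
\end{equation}
for all $\alpha\in\bZ[\widehat{H_S}]$ and all $S$-stable subsets $B$.

Let $Z=\bC^J-T$ be the toric boundary. There is an exact sequence
$$
G^H(Z)\to G^H(\bC^J)=\bZ[\widehat H]\to K^H(T)\to0 .
$$
Let $\mathfrak a$ be the image of the first map. The function $x_B$ is invertible on $T$, so $\chi_{S,B}=1$ in $K^{H_S}(T)$. Inducing to $H$ we get $\mathfrak b\subset\mathfrak a$.

For the converse, stratify $Z$ by the tori $(\bC^\times)^{J-B}$ with $B\neq\varnothing$, and let $H(B)$ be the stabilizer of $B$ in $H$. The group $G^H$ of the $H$-orbit of a stratum is $G^{H(B)}((\bC^\times)^{J-B})$, and by the sequence above it is spanned by characters of $H(B)$. By localization and induction on the dimension of the strata, $G^H(Z)$ is spanned by the sheaves induced from $\cO_{\bC^{J-B}}\otimes\alpha$, with $\alpha$ a character of $H(B)$. Let $V_B$ be the span of the functions $x_j$ with $j\in B$. The Koszul resolution shows that $\mathfrak a$ is spanned by the elements
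\begin{equation}
\label{koszul}
\Ind_{H(B)}^H\Big(\alpha\sum_k(-1)^k{\textstyle\bigwedge^k}V_B\Big).
\end{equation}

The exterior algebra of $V_B$ is a sum of lines indexed by the subsets $B'\subset B$, and $H(B)$ permutes these lines. The stabilizer of $B'$ in $H(B)$ has the form $H_S$. It acts on the corresponding line by $\mathrm{sgn}_{B'}\cdot\chi_{S,B'}^{-1}$, where $\mathrm{sgn}_{B'}$ is the sign of the permutation of $B'$. So (\ref{koszul}) is the sum, over the orbits of subsets $B'$, of the terms
$$
(-1)^{|B'|}\,\Ind_{H_S}^H\big(\alpha\cdot\mathrm{sgn}_{B'}\cdot\chi_{S,B'}^{-1}\big).
$$
By (\ref{relations}), modulo $\mathfrak b$ we can drop the factors $\chi_{S,B'}^{-1}$. The result is the expression (\ref{koszul}) with $V_B$ replaced by the permutation representation $\bC[B]$. But $\bC[B]$ has a trivial summand, so the alternating sum of its exterior powers is zero. Hence $\mathfrak a\subset\mathfrak b$.

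Finally $\chi_{R,J}$ is non-trivial on $\bC^\times$. So $\widehat H/N$ is finite, and the quotient $K^H(T)$ of $\bZ[\widehat H/N]$ is finitely generated.

\subsection{The bound on torsion}
For a cyclic group $C$, let $\theta_C$ be the function equal to $|C|$ on the generators of $C$ and to zero elsewhere. For each prime $\ell$ dividing $|C|$, choose a character $\rho_\ell$ of $C$ of order $\ell$. Then
\begin{equation}
\label{theta}
\theta_C=\frac{|C|}{\prod_\ell\ell}\;\prod_\ell\big(\ell-1-\rho_\ell-\ldots-\rho_\ell^{\ell-1}\big),
\end{equation}
so $\theta_C$ is a virtual character. Artin's identity \cite[Section 9.4]{Ser77} reads $|R|=\sum_C\Ind_C^R\theta_C$, where $C$ runs over the cyclic subgroups of $R$. For $y\in K^H(T)$ we get
$$
|R|\,y=\sum_C\Ind_{H_C}^H\big(\theta_C\cdot y|_{H_C}\big).
$$
It is therefore enough to show that, when $R$ is cyclic, $\theta_R$ kills the torsion of $K=K^H(T)$. We view $\widehat R$ as a subgroup of $\widehat H$ and distinguish two cases.

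Suppose that $N\cap\widehat R$ is non-trivial. Then $\rho_\ell=1$ in $K$ for some $\ell$, and $\theta_R=0$ in $K$ by (\ref{theta}).

Suppose that $N\cap\widehat R$ is trivial. Let $\mathfrak p$ be the kernel of the map $\bZ[\widehat R]\to\bZ[\zeta_{|R|}]$ given by evaluation at a generator of $R$. Its elements vanish on all generators, so $\theta_R\,\mathfrak p=0$. Characters induced from proper subgroups of $R$ lie in $\mathfrak p$, so only the relations with $S=R$ survive modulo $\mathfrak p$. That is,
$$
K/\mathfrak pK=\bZ[\zeta_{|R|}]\otimes_{\bZ[\widehat R]}\bZ[\widehat H/N].
$$
This group is torsion-free, because $\bZ[\widehat H/N]$ is free over $\bZ[\widehat R]$. Hence the torsion of $K$ lies in $\mathfrak pK$, and is killed by $\theta_R$. This completes the proof of Theorem \ref{presentation}. \qed

\begin{example}
The Iwahori block of $\GL_2(F)$ has two components, $\mathrm{Sym}^2(\bC^\times)$ and $\bC^\times$, both with trivial $R_X$. Their tori are one-dimensional, of weights $2$ and $1$. Let $z$ be the tautological character of $\bC^\times$. The Iwahori block of $\SL_2(F)$ contributes
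$$
\bZ[z]/(z^2-1)\oplus\bZ[z]/(z-1)\cong\bZ^3,
$$
which agrees with the $K_0$ of the group algebra of the infinite dihedral group.
\end{example}

\section{Torsion and the reduced $C^*$-algebra}
\label{torsion}
We now construct torsion classes, and show that they remain non-zero in $K_0(C^*_r(G))$. We denote by $\iota:K(G)\to K_0(C^*_r(G))$ the map induced by the inclusion of the Hecke algebra $\cH(G)$.

Call a block $\fs$ \emph{regular} if its inertial classes are pairwise distinct. Then all segments have length one, and $\fs$ has a single component $X=T_X$. Further $P=\cW_{\tG,\fs}$, and $\Lambda=\cO(X)$ by (R3). We set $H=\Xi_\fs=\bC^\times\times R$, and let
$$
\beta_\fs:K(G)\to K^H(X)
$$
be the projection to the corresponding summand in Theorem \ref{main1}. By Proposition \ref{descent}, for every finitely generated projective representation $W$ of $G$ the module $\Hom_G(W,P)$ is an equivariant vector bundle on $X$, and its class is $\beta_\fs[W]$.

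We normalize the coordinates on $X$ so that the unitary cuspidal data form the compact torus $X_u=(S^1)^J$. It is stable under $H_u=S^1\times R$.

\begin{proposition}
\label{cstar}
Let $\fs$ be a regular block.
\begin{enumerate}
\item The composition of $\beta_\fs$ with restriction to the topological K-group $K^0_{H_u}(X_u)$ factors through $\iota$.
\item Let $\chi\in\widehat H$ and $k\in\bZ$. If $k(\chi-1)$ vanishes in $K^0_{H_u}(X_u)$, then $\chi^k$ lies in the subgroup $N$ defined in Section \ref{calculation}.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U\subset\SL_n(\fo)$ be an open subgroup, with idempotent $e_U\in\cH(G)$. Then $P^U=\Hom_G(\cH(G)e_U,P)$ is an equivariant vector bundle $\cE_U$ on $X$, and $e_U\cH(G)e_U$ acts on it by equivariant endomorphisms. We claim that over $X_u$ this action is continuous for the reduced norm.

This can be checked on the finite cover $\tX_u\subset\tX$ of $X_u$, given by unitary twists of unitary cuspidal representations. As in the proof of Lemma \ref{layer}, $\Hom_{\tG}(P,\widetilde I)$ is a line bundle on the torus $\tX$, hence trivial. So $\cO(\tX)\otimes_{\cO(X)}P\cong\widetilde I$, and $\cE_U$ pulls back to $\widetilde I^{\,U}$. Restricting functions to $\GL_n(\fo)$ trivializes this bundle and gives it a constant Hermitian metric. For this metric the fibres of $\widetilde I$ over $\tX_u$ are unitary representations of $\tG$, weakly contained in the regular representation. Their restrictions to the closed subgroup $G$ are then weakly contained in the regular representation of $G$. This proves the claim.

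The action therefore extends to $e_UC^*_r(G)e_U$. An idempotent matrix $e$ of size $r$ over this algebra defines an equivariant bundle $e(\cE_U|_{X_u})^r$, which does not change if we shrink $U$. Since $K_0(C^*_r(G))$ is the colimit of the groups $K_0(e_UC^*_r(G)e_U)$, we get a homomorphism to $K^0_{H_u}(X_u)$. If $e$ has entries in $\cH(G)$ and $W=\cH(G)^re$, then $\Hom_G(W,P)=eP^r$. This proves $(1)$.

For $(2)$, take determinants. The equivariant line bundle $\chi^k$ is trivial on $X_u$, so there is a continuous function $f:X_u\to\bC^\times$ with $f(ht)=\chi^k(h)f(t)$ for $h\in H_u$. Write $f=x^a\exp(g)$, where $x^a$ is a Laurent monomial and $g$ is continuous. The exponent $a\in\bZ^J$ is the homotopy class of $f$, so it is $R$-invariant. Thus $x^a$ transforms by a character in $N$, and $\exp(g)$ transforms by a character as well. Then $g(ht)-g(t)$ is constant in $t$, as $X_u$ is connected. Its integral for the Haar measure of $X_u$ is zero, so it vanishes. Hence $\chi^k\in N$.
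\end{proof}

\begin{example}
\label{cyclic}
Let $\omega\in\Xi^0$ have order $m\geq2$. We construct infinitely many regular blocks of $\GL_{m^2+m}(F)$, in distinct $\Xi$-orbits, each contributing an element of order $m$.

Let $\nu$ be an unramified character of order $m^2$. The character $\eta=\omega\nu$ has order $m^2$, and defines a cyclic extension $E/F$ of degree $m^2$. Choose a character $\theta$ of $E^\times$ whose restriction to $\fo_E^\times$ is fixed by no non-trivial $\tau\in\mathrm{Gal}(E/F)$. There are infinitely many choices for this restriction. Indeed the characters of $\fo_E^\times$ fixed by $\tau$ are those trivial on the infinite compact group $\{\tau(u)/u\}$. They form a subgroup of infinite index, and a group is never a finite union of cosets of subgroups of infinite index.

The representation of the Weil group induced from $\theta$ is irreducible and invariant under twisting by $\eta$. By (R4) it gives a cuspidal representation $\sigma$ of $\GL_{m^2}(F)$ with $\sigma\eta\cong\sigma$. Suppose that $\sigma\mu\cong\sigma$ with $\mu$ unramified. Then $\theta\cdot(\mu\circ N_{E/F})$ is a Galois conjugate of $\theta$ with the same restriction to $\fo_E^\times$, so it equals $\theta$. Hence $\mu$ is an unramified power of $\eta$, that is, a power of $\nu^m$. We conclude that $y(\sigma z)=z^m$ is a coordinate on the inertial class of $\sigma$. Since $\sigma\omega\cong\sigma\nu^{-1}$, twisting by $\omega$ multiplies $y$ by a primitive $m$-th root of unity.

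Let $\fs$ be the block given by the inertial classes of
$$
1,\ \omega,\ \ldots,\ \omega^{m-1},\ \sigma .
$$
It is regular. A character in $\Xi^0$ preserving the set of the first $m$ classes is a power of $\omega$, and then it also preserves the class of $\sigma$. So $R=\langle\omega\rangle$, and different inertial classes of $\sigma$ give different $\Xi$-orbits of blocks. The inertial class of $\sigma$ determines $\theta|_{\fo_E^\times}$ up to Galois conjugacy, so we obtain infinitely many orbits.

The group $R$ permutes the first $m$ coordinates cyclically, and $\bC^\times$ acts on them by $z$. The last coordinate transforms by $z^m\rho$, where $\rho$ generates $\widehat R$. The relations with $S=R$ give $N=\langle z^m,\rho\rangle$. Once $\rho=1$, the subgroup of order $d$ contributes the relation $\frac md(z^d-1)$. By Theorem \ref{presentation},
$$
K^H(X)=\bZ[z]\Big/\Big(\tfrac md\,(z^d-1)\ :\ d\mid m\Big).
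$$
The relation with $d=1$ says that $m(z-1)=0$. On the other hand $z$ has order $m$ modulo $N$. By Proposition \ref{cstar}(2), the class $z-1$ has order exactly $m$, both in $K^H(X)$ and in $K^0_{H_u}(X_u)$.
\end{example}

\begin{theorem}
\label{main2}
A finite abelian group $A$ of exponent $m$ embeds in $K(\SL_n(F))$ for some $n$ if and only if $m$ divides $(q-1)p^k$ for some $k$. In that case $K(\SL_{m^2+m}(F))$ contains a copy of $A$ on which $\iota$ is injective. If $n$ is prime to $p(q-1)$, then $K(\SL_n(F))$ is free.
\end{theorem}
\begin{proof}
The group $\fo^\times$ is the product of a cyclic group of order $q-1$ and a pro-$p$ group which surjects onto $\bZ_p$. So the order of any finite subgroup of $\Xi^0$ divides some $(q-1)p^k$, and every divisor of $(q-1)p^k$ is the order of an element of $\Xi^0$.

By Theorems \ref{main1} and \ref{presentation}, $K(\SL_n(F))$ is a direct sum of finitely generated groups, and the torsion of the summand indexed by $X$ is killed by $|R_X|$. This proves that the condition on $m$ is necessary. If $n$ is prime to $p(q-1)$, all the groups $R_X$ are trivial by Lemma \ref{torus}, and so all the summands are free.

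Conversely, let $m\geq2$ divide $(q-1)p^k$. Example \ref{cyclic} gives elements of order $m$ in infinitely many summands of $K(\SL_{m^2+m}(F))$. They generate an infinite direct sum of copies of $\bZ/m$, which contains $A$. Suppose that a linear combination of these elements is killed by $\iota$. Applying Proposition \ref{cstar}(1) to each of the blocks involved, we see that every coefficient is divisible by $m$. So $\iota$ is injective on this subgroup.
\end{proof}

\begin{example}
\label{principal}
Torsion can also occur in the principal series. Suppose that $\Xi^0$ contains a subgroup $R\cong(\bZ/p)^2$, which is the case unless $F=\mathbb{Q}_p$ with $p$ odd. The characters in $R$ define a regular block of $\GL_{p^2}(F)$, and $R$ permutes the coordinates simply transitively. Let $I_0\subset I_1\subset\bZ[\widehat R]$ be spanned by the characters induced from the subgroups of order $1$ and $p$ respectively. The corresponding summand of $K(\SL_{p^2}(F))$ is
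$$
\bZ[\widehat R][z]\big/\big(I_0\,(z-1),\ I_1\,(z^p-1),\ z^{p^2}-1\big).
$$
Use the basis of $\bZ[z]/(z^{p^2}-1)$ formed by $1$, the $z^i(z-1)$ with $0\leq i<p-1$, and the $z^i(z^p-1)$ with $0\leq i<p^2-p$. The group becomes
$$
\bZ[\widehat R]\ \oplus\ \big(\bZ[\widehat R]/I_0\big)^{p-1}\ \oplus\ \big(\bZ[\widehat R]/I_1\big)^{p^2-p}.
$$
The first two terms are free. The subgroup $I_1$ is spanned by the indicator functions of the affine lines in $\widehat R\cong\mathbb{F}_p^2$. Summing the lines through a point and subtracting the constant function shows that $p$ kills $\bZ[\widehat R]/I_1$. Modulo $p$ the lines span the polynomial functions of degree at most $p-1$, a space of dimension $p(p+1)/2$. The summand is therefore
$$
\bZ^{p^3-p+1}\oplus(\bZ/p)^{p^2(p-1)^2/2}.
$$
For $\SL_4(\mathbb{Q}_2)$ this is $\bZ^7\oplus(\bZ/2)^2$. Here $N=\langle z^{p^2}\rangle$, so by Proposition \ref{cstar} the torsion class $z^p-1$ is non-zero in $K_0(C^*_r(\SL_{p^2}(F)))$.
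\end{example}

\begin{remark}
In Example \ref{cyclic} the group $H$ acts freely on $X$, and the torsion comes from a flat line bundle on the manifold $X_u/H_u$. For $m=2$ this manifold is a Klein bottle. In Example \ref{principal}, by contrast, $R$ has a fixed point. The line bundle $z^p$ is trivial equivariantly for $H_C$, for every cyclic subgroup $C\subset R$, but not for $H$.
\end{remark}

\end{document}
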